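\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hol}{\mathsf{Holant}}
\newcommand{\pHol}{\textup{\textsc{p-Holant}}}
\newcommand{\pUn}{\textup{\textsc{p-UnColHolant}}}
\newcommand{\Clique}{\#\textup{\textsc{Clique}}}
\newcommand{\Wone}{\#\mathrm{W}[1]}
\newcommand{\Tlin}{\mathbb{T}[\mathsf{Lin}]}
\newcommand{\Tom}{\mathbb{T}[\omega]}
\newcommand{\Tinf}{\mathbb{T}[\infty]}
\newcommand{\Part}{\mathsf{Part}}

\title{Parameterised Holant Problems via Blow-Ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
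\maketitle

\begin{abstract}
Aivasiliotis, G\"obel, Roth and Schmitt classified the parameterised holant problems with symmetric signatures. In the edge-coloured setting they obtained a trichotomy, whose cases are FPT-near-linear time, FPT-matrix-multiplication time and $\Wone$-completeness. In the uncoloured setting they obtained a dichotomy. We give a short and elementary proof of both results.

The algorithms are explicit formulas. All lower bounds come from one reduction: replace each vertex by $t$ copies, and read off one coefficient of the holant as a polynomial in~$t$. The reduction also extends the lower bound $f(k)\cdot n^{o(k/\log k)}$ under the Exponential Time Hypothesis to every hard case of the uncoloured problem.
\end{abstract}

\section{Introduction}
A holant is a weighted sum over the edge sets of a graph, in which each vertex contributes a factor that depends on the edges selected around it. The framework grew out of Valiant's holographic algorithms~\cite{Val08} and was formalised by Cai, Lu and Xia~\cite{CLX09}. It describes matchings, graph factors and many partition functions in one language.

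\subsection{Holants with a Parameter}
Curticapean~\cite{Cur15} introduced a variant in which only $k$ edges are selected. We use the definitions of Aivasiliotis, G\"obel, Roth and Schmitt~\cite{AGRS25}, who determined its complexity for all finite sets of symmetric signatures.

\begin{definition}[Parameterised Holant Problems]
A \emph{signature} is a computable function $s$ from $\{0,1,2,\dots\}$ to the algebraic complex numbers with $s(0)\neq0$. Let $\cS$ be a finite set of signatures. A \emph{signature grid} $\Omega$ over $\cS$ is a simple graph $(V,E)$ with a signature $s_v\in\cS$ at each vertex $v$. The \emph{weight} of $A\subseteq E$ is
\[ w(A)=\prod_{v\in V}s_v(\deg_A(v)), \]
where $\deg_A(v)$ counts the edges of $A$ at $v$. We consider two problems, both parameterised by $k\geq 1$.
\begin{itemize}
\item $\pHol(\cS)$: given $\Omega$ and a colouring $\xi:E\to[k]$, compute the total weight $\Hol(\Omega)$ of the \emph{colourful} sets, which are the sets with exactly one edge of each colour.
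\item $\pUn(\cS)$: given $\Omega$ and $k$, compute the total weight $\Hol(\Omega,k)$ of all sets of $k$ edges.
\end{itemize}
\end{definition}

\begin{definition}[Fingerprints and Types]
Write $\Part(X)$ for the set of partitions of $X$. For $d\geq1$, the \emph{fingerprint} of a signature $s$ is
\[ \chi(d,s)=\sum_{\sigma\in\Part([d])}(-1)^{|\sigma|-1}(|\sigma|-1)!\prod_{B\in\sigma}\frac{s(|B|)}{s(0)}. \]
The set $\cS$ has type $\Tinf$ if $\chi(d,s)\neq0$ for some $s\in\cS$ and some $d\geq3$. Otherwise it has type $\Tom$ if $\chi(2,s)\neq0$ for some $s\in\cS$, and type $\Tlin$ if there is no such~$s$.
\end{definition}

\subsection{Our Contributions}
We give new proofs of the classification theorems of~\cite{AGRS25}. Below, $\omega$ is the matrix multiplication exponent, and ETH is the Exponential Time Hypothesis. The function $f$ is computable in upper bounds and arbitrary in lower bounds.

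\begin{mtheorem}[Trichotomy for $\pHol(\cS)$]\label{thm:col}
For every finite set $\cS$ of signatures the following hold.
\begin{itemize}
\item[(I)] For type $\Tlin$, the problem $\pHol(\cS)$ has an algorithm with running time $f(k)\cdot\tilde O(|V|+|E|)$.
\item[(II)] For type $\Tom$, it has an algorithm with running time $f(k)\cdot O(|V|^\omega)$. Assuming the Triangle Conjecture, it has none with running time $f(k)\cdot\tilde O(|V|+|E|)$.
\item[(III)] For type $\Tinf$, it is $\Wone$-complete. Assuming ETH, it has no algorithm with running time $f(k)\cdot|V|^{o(k/\log k)}$.
\end{itemize}
\end{mtheorem}

\begin{mtheorem}[Dichotomy for $\pUn(\cS)$]\label{thm:uncol}
For every finite set $\cS$ of signatures the following hold.
\begin{itemize}
\item[(I)] For type $\Tlin$, the problem $\pUn(\cS)$ has an algorithm with running time $f(k)\cdot\tilde O(|V|+|E|)$.
\item[(II)] For types $\Tom$ and $\Tinf$, it is $\Wone$-complete. Assuming ETH, it has no algorithm with running time $f(k)\cdot|V|^{o(k/\log k)}$.
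\end{itemize}
\end{mtheorem}

In~\cite{AGRS25}, and in its sequel on hypergraphs~\cite{AGR25}, the ETH bound of Main Theorem~\ref{thm:uncol} is stated only for type $\Tinf$. For type $\Tom$ it appears to be new. The third main theorem of~\cite{AGRS25} is the dichotomy with an explicit description of type $\Tlin$, which we obtain in Lemma~\ref{lem:cumulant}.

\subsection{Technical Contributions}
The proof in~\cite{AGRS25} works in the homomorphism basis of Curticapean, Dell and Marx~\cite{CDM17}. For the trichotomy, it passes to an intermediate problem by Dedekind interpolation, and then applies complexity monotonicity for fractured graphs~\cite{PRSSVW23}. For the dichotomy, it derives a formula for every coefficient in the basis and shows by a double induction that large cliques survive. The sequel~\cite{AGR25} builds on the same tools.

We use none of these steps. Instead, we replace each vertex of a graph by $t$ copies. The holant becomes a polynomial in $t$, and an edge set that lies over $r$ original vertices contributes only to the powers $t^r$ and above. If the edges are coloured by those of an $h$-vertex pattern $H$, then the coefficient of $t^h$ sees only the copies of $H$. Each copy is counted with the factor $\prod_v\chi(\deg_H(v),s)$, because the fingerprint is the linear coefficient of the polynomial contributed by one vertex. The only complexity result we import is the hardness of counting colourful subgraphs, on which~\cite{AGRS25} also relies.

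\paragraph*{Origin of the ideas}
Separating patterns by their number of vertices through blow-ups and interpolation is known. It underlies the cardinality filters of Curticapean~\cite{Cur24}; see also~\cite{Lov12} for blow-ups. Curticapean and Marx~\cite{CM14} reduced from bipartite cubic patterns to colourful matchings, using a different interpolation. The formula defining $\chi$ is the classical expression for cumulants in terms of moments~\cite{Spe83}. In that language, type $\Tom$ describes Gaussian moments, and our algorithm for it is the Isserlis expansion~\cite{Iss18} of a product of quadratic forms (compare~\cite{Mag78}). Equation~\eqref{eq:expansion} is a form of the homomorphism expansion in~\cite{AGRS25}. Finally, the idea of doubling the edges of a regular spanning subgraph, used in Lemma~\ref{lem:cubic}, appears in~\cite{AGRS25} for cliques.

\subsection{Organisation of the Paper}
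Section~\ref{sec:prelims} fixes conventions and states the known hardness results. Sections~\ref{sec:col} and~\ref{sec:uncol} prove the two main theorems. Section~\ref{sec:zero} removes the assumption $s(0)\neq0$. We do not treat the variant modulo a fixed prime from~\cite{AGRS25}, since our interpolation needs a number of evaluation points that grows with~$k$.

\section{Preliminaries}\label{sec:prelims}
We write $[t^r]p$ for the coefficient of $t^r$ in a polynomial $p$, and $O(t^r)$ for a polynomial divisible by~$t^r$.

\subsection{Signatures and Fingerprints}
Dividing each signature $s$ by $s(0)$ preserves its fingerprints and divides all weights by $\prod_v s_v(0)$. This factor has $O(|V|)$ bits and can be computed and applied in near-linear time by repeated squaring. \emph{We therefore assume $s(0)=1$ for all signatures.} All remaining arithmetic takes place in the number field generated by the values $s(d)$ with $s\in\cS$ and $d\leq2k$, on numbers of $f(k)\log|V|$ bits. As usual, we work on a word RAM, where such an operation takes time depending only on $k$, and we let $O(n^\omega)$ operations suffice to multiply two $n\times n$ matrices.

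\begin{lemma}[Moments and Cumulants]\label{lem:cumulant}
For every signature $s$ and every finite set $X$,
\begin{equation}\label{eq:cumulant}
s(|X|)=\sum_{\sigma\in\Part(X)}\ \prod_{B\in\sigma}\chi(|B|,s).
\end{equation}
Moreover, $\chi(d,s)=0$ for all $d\geq2$ if and only if $s(d)=s(1)^d$ for all $d\geq 1$.
\end{lemma}
\begin{proof}
Let $g(z)=\sum_{d\geq1}g_dz^d/d!$ and $F(y)=\sum_{m\geq0}F_my^m/m!$ be formal power series. By the compositional formula~\cite[Theorem 5.1.4]{Sta99}, the coefficient of $z^d/d!$ in $F(g(z))$ is $\sum_{\sigma\in\Part([d])}F_{|\sigma|}\prod_{B\in\sigma}g_{|B|}$. With $F(y)=\log(1+y)$ and $g_d=s(d)$, this gives
\[ \sum_{d\geq1}\chi(d,s)\frac{z^d}{d!}=\log\sum_{d\geq0}s(d)\frac{z^d}{d!}. \]
Exponentiating and using the formula again, with $F=\exp$, gives~\eqref{eq:cumulant}. The left side equals $az$ exactly when $s(d)=a^d$ for all $d$.
\end{proof}

\subsection{$H$-Coloured Graphs and Known Lower Bounds}
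An \emph{$H$-coloured graph} is a graph $G$ with a homomorphism $c:G\to H$. A vertex $v$ has colour $c(v)\in V(H)$, and an edge $uv$ has colour $c(u)c(v)\in E(H)$. A \emph{colourful copy} of $H$ is a subgraph of $G$ that $c$ maps isomorphically onto $H$. We write $N(H,G)$ for the number of colourful copies.

Following~\cite{AGRS25}, we call a problem $\Wone$-complete if it is equivalent under FPT Turing reductions to $\Clique$, the problem of counting $k$-cliques. ETH~\cite{IP01} says that 3-SAT on $n$ variables cannot be solved in time $2^{o(n)}$. The Triangle Conjecture~\cite{AV14} says that, for some $\varepsilon>0$, triangles in $m$-edge graphs cannot be detected in time $O(m^{1+\varepsilon})$.

\begin{theorem}[\cite{DJ04,Mar10,CM14}]\label{thm:known}
Consider the problem of computing $N(H,G)$, given a bipartite $3$-regular graph $H$ on $h$ vertices and an $H$-coloured graph $G$ on $n$ vertices. It is $\Wone$-hard with parameter $h$. Assuming ETH, it cannot be solved in time $f(h)\cdot n^{o(h/\log h)}$ for any function $f$.
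\end{theorem}
For computable $f$, this is in~\cite[Section 3]{CM14}. For arbitrary $f$, it is Marx's lower bound in terms of treewidth~\cite{Mar10}, applied to bipartite $3$-regular expanders, whose treewidth is $\Omega(h)$~\cite{GM09}.

\section{Classification for $\pHol$}\label{sec:col}

\subsection{The Upper Bounds}

\begin{lemma}\label{lem:lin}
If $\cS$ has type $\Tlin$, then $\pHol(\cS)$ and $\pUn(\cS)$ can be solved in time $f(k)\cdot\tilde O(|V|+|E|)$.
\end{lemma}
\begin{proof}
Put $a_v=s_v(1)$. By Lemma~\ref{lem:cumulant}, $s_v(d)=a_v^d$, so $w(A)=\prod_{uv\in A}a_ua_v$. Hence
\[ \Hol(\Omega)=\prod_{i=1}^k\ \sum_{\xi(uv)=i}a_ua_v
\qquad\text{and}\qquad
\Hol(\Omega,k)=[z^k]\prod_{uv\in E}(1+a_ua_vz). \]
Both take $O(k|E|)$ operations, if we compute the last product modulo $z^{k+1}$.
\end{proof}

In the next two proofs, a map $\varphi:[2k]\to V$ stands for the list of the $k$ pairs $\{\varphi(2i-1),\varphi(2i)\}$. If these pairs are distinct edges, then the set they form has weight $\prod_vs_v(|\varphi^{-1}(v)|)$.

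\begin{lemma}\label{lem:omega}
If $\cS$ has type $\Tom$, then $\pHol(\cS)$ can be solved in time $f(k)\cdot O(|V|^\omega)$.
\end{lemma}
\begin{proof}
Let $M_i$ be the adjacency matrix of the edges of colour $i$. Each edge can be listed in two directions, so
\begin{equation}\label{eq:maps}
2^k\,\Hol(\Omega)=\sum_{\varphi:[2k]\to V}\ \prod_{i=1}^kM_i\bigl(\varphi(2i-1),\varphi(2i)\bigr)\prod_{v\in V}s_v(|\varphi^{-1}(v)|).
\end{equation}
Apply~\eqref{eq:cumulant} to every set $\varphi^{-1}(v)$. Partitioning all these sets is the same as choosing a partition $\pi$ of $[2k]$ such that $\varphi$ is constant on its blocks. Write $B_j$ for the block containing $j$. Exchanging the sums gives
\begin{equation}\label{eq:expansion}
2^k\,\Hol(\Omega)=\sum_{\pi\in\Part([2k])}\ \sum_{\psi:\pi\to V}\ \prod_{i=1}^kM_i\bigl(\psi(B_{2i-1}),\psi(B_{2i})\bigr)\prod_{B\in\pi}\chi(|B|,s_{\psi(B)}).
\end{equation}
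Since $\cS$ has type $\Tom$, only partitions with blocks of size at most $2$ contribute. Fix such a $\pi$, and form the multigraph on its blocks in which edge $i$ joins $B_{2i-1}$ to $B_{2i}$. A block $B$ has degree $|B|\leq 2$, so the components are paths and cycles, where cycles may have length $1$ or $2$.

The sum over $\psi$ is a product over these components. Let $\mathbf a$ be the vector with entries $\chi(1,s_v)$, and let $D$ be the diagonal matrix with entries $\chi(2,s_v)$. A path or a cycle with consecutive edges $i_1,\dots,i_r$ contributes
\[ \mathbf a^{\mathsf T}M_{i_1}DM_{i_2}\cdots DM_{i_r}\mathbf a
\qquad\text{or}\qquad
\operatorname{tr}(DM_{i_1}\cdots DM_{i_r}), \]
respectively. So each $\pi$ costs $O(k)$ matrix multiplications.
\end{proof}

\begin{lemma}\label{lem:member}
For every $\cS$, both $\pHol(\cS)$ and $\pUn(\cS)$ reduce to $\Clique$.
\end{lemma}
\begin{proof}
Call $\varphi:[2k]\to V$ \emph{valid} if its $k$ pairs are distinct edges and, in the coloured problem, the $i$-th has colour $i$. Each set in the holant sum is listed by $2^k$ valid maps in the coloured problem, and by $2^kk!$ in the uncoloured one.

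The \emph{shape} of $\varphi$ records the signatures $s_{\varphi(j)}$ and which positions have equal images. It determines the weight, and whether the pairs are distinct. The number of shapes depends only on $k$. It thus suffices to count the maps of a given shape whose pairs are edges (of the right colours). Each of these requirements involves at most two positions. So the maps are the $2k$-cliques of the graph on $[2k]\times V$ in which $(j,u)$ and $(j',v)$ are adjacent if $j\neq j'$ and setting $\varphi(j)=u$, $\varphi(j')=v$ violates no requirement.
\end{proof}

\subsection{The Blow-Up Lemma}
For the lower bounds, we fix one signature $s\in\cS$ and place it at every vertex. Let $H$ be a graph with $h$ vertices, none of them isolated. For an $H$-coloured graph $G$, let $Z_k(G)$ be the total weight of the $k$-edge sets that contain \emph{at least} one edge of each colour in $E(H)$. For $k=|E(H)|$, computing $Z_k(G)$ is an instance of $\pHol(\cS)$.

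The \emph{blow-up} $G^{(t)}$ has vertex set $V(G)\times[t]$, and $(u,i)$ is adjacent to $(v,j)$ whenever $uv\in E(G)$. We call $(v,i)$ a \emph{copy} of $v$ and give it the colour of $v$. We regard $H$ as coloured by the identity, so $H^{(t)}$ is also $H$-coloured.

\begin{fact}\label{fact:poly}
Let $W$ be a finite set. Suppose that, for each $t$, we sum the weights of objects that use at least one copy of every $v\in W$, and at most $2k$ points of $W\times[t]$ in total. Suppose also that the objects using exactly a given set of points have a total weight $\alpha_j$ that depends only on the numbers $j=(j_v)_{v\in W}$ of copies in that set. Then the sum is a polynomial in $t$ of degree at most $2k$, and it is divisible by $t^{|W|}$.
\end{fact}
\begin{proof}
The sum is $\sum_j\alpha_j\prod_{v\in W}\binom{t}{j_v}$, where all $j_v\geq1$ and $\sum_vj_v\leq2k$.
\end{proof}

\begin{lemma}[Blow-Up Lemma]\label{lem:blowup}
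For every $H$-coloured graph $G$, the function $t\mapsto Z_k(G^{(t)})$ is a polynomial of degree at most $2k$, and
\[ [t^h]\,Z_k(G^{(t)})=\gamma_k(H)\cdot N(H,G),\qquad\text{where }\ \gamma_k(H):=[t^h]\,Z_k(H^{(t)}). \]
\end{lemma}
\begin{proof}
Every edge set of $G^{(t)}$ projects onto a subgraph $F$ of $G$ without isolated vertices. Let $z_F(t)$ be the total weight of the $k$-edge sets whose projection is exactly $F$. As $s(0)=1$, it depends only on $t$ and the isomorphism type of $F$. Renaming the copies of a vertex preserves weights. So by Fact~\ref{fact:poly}, $z_F(t)$ is a polynomial of degree at most $2k$ that is divisible by $t^{|V(F)|}$.

Now $Z_k(G^{(t)})$ is the sum of $z_F(t)$ over those $F$ that contain every edge colour. Such an $F$ also contains every vertex colour, so $|V(F)|\geq h$. Only those with $|V(F)|=h$ affect the coefficient of $t^h$, and they are exactly the colourful copies of $H$. Each of these has $z_F(t)=z_H(t)=Z_k(H^{(t)})$.
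\end{proof}

The number $\gamma_k(H)$ can be computed from $H$ and $k$. \emph{If it is non-zero, then interpolation recovers $N(H,G)$ from the values $Z_k(G^{(t)})$ for $t=1,\dots,2k+1$.} These graphs are larger than $G$ by a factor of $O(k^2)$.

To evaluate $\gamma_k(H)$, consider $d$ edges that each choose one of the $t$ copies of a vertex as their endpoint. Summed over all choices, the copies contribute
\[ P_d(t):=\sum_{x\in[t]^d}\ \prod_{j=1}^ts\bigl(|\{i:x_i=j\}|\bigr). \]
Group the tuples $x$ by which of their entries are equal. Since the linear coefficient of $t(t-1)\cdots(t-m+1)$ is $(-1)^{m-1}(m-1)!$, we get for $d\geq1$
\begin{equation}\label{eq:P}
P_d(t)=\sum_{\sigma\in\Part([d])}t(t-1)\cdots(t-|\sigma|+1)\prod_{B\in\sigma}s(|B|)=\chi(d,s)\,t+O(t^2).
\end{equation}

\begin{lemma}\label{lem:gamma}
If $k=|E(H)|$, then $\gamma_k(H)=\prod_{v\in V(H)}\chi(\deg_H(v),s)$.
\end{lemma}
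\begin{proof}
Choosing an edge of colour $uv$ in $H^{(t)}$ means choosing a copy of $u$ and, independently, a copy of $v$. Hence $Z_k(H^{(t)})=\prod_{v}P_{\deg_H(v)}(t)$, and~\eqref{eq:P} gives the claim.
\end{proof}

\subsection{Proof of the Trichotomy}
\begin{proof}[Proof of Main Theorem~\ref{thm:col}]
Lemmas~\ref{lem:lin}--\ref{lem:member} give all upper bounds. Two lower bounds remain.

\emph{Type $\Tom$.} Choose $s$ with $\chi(2,s)\neq0$. Then $\gamma_3(K_3)=\chi(2,s)^3\neq0$. Let $G_0$ be a graph with $m$ edges and no isolated vertices. Define $G$ on $V(G_0)\times[3]$ by joining $(u,i)$ to $(v,j)$ if $uv\in E(G_0)$ and $i\neq j$, and colour it by the second coordinate. Then $N(K_3,G)$ is six times the number of triangles in $G_0$. By Lemma~\ref{lem:blowup}, we can compute it from seven instances of $\pHol(\cS)$ with $k=3$ and size $O(m)$. An algorithm with running time $f(k)\cdot\tilde O(|V|+|E|)$ would thus detect triangles in time $\tilde O(m)$.

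\emph{Type $\Tinf$.} Choose $s$ and $d\geq3$ with $\chi(d,s)\neq0$, and let $(H,G)$ be an instance as in Theorem~\ref{thm:known}. Take $d-2$ disjoint copies of $H$ and, for each $v\in V(H)$, join the $d-2$ copies of $v$ into a clique. The resulting graph $H'$ is $d$-regular, and we identify $H$ with the first copy. Extend $G$ to an $H'$-coloured graph $G'$ by adding one vertex of each new colour, and all possible edges of each new edge colour. Then $N(H',G')=N(H,G)$.

For $k=|E(H')|=\Theta(h)$, Lemma~\ref{lem:gamma} gives $\gamma_k(H')=\chi(d,s)^{(d-2)h}\neq0$. By Lemma~\ref{lem:blowup}, we can compute $N(H,G)$ from $2k+1$ instances of $\pHol(\cS)$, each with parameter $k$ and at most $(2k+1)(n+dh)$ vertices. As $k$ is linear in $h$, both conclusions of Theorem~\ref{thm:known} carry over.
\end{proof}

\section{Parameterised Uncoloured Holants}\label{sec:uncol}
We keep the notation of the last section. For $T\subseteq E(H)$, let $G_T$ be obtained from $G$ by keeping only the edges with colours in $T$. Inclusion--exclusion gives, for every $k$,
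\begin{equation}\label{eq:ie}
Z_k(G)=\sum_{T\subseteq E(H)}(-1)^{|E(H)\setminus T|}\,\Hol(G_T,k).
\end{equation}
So an oracle for the uncoloured problem lets us use Lemma~\ref{lem:blowup} with $k>|E(H)|$ as well. This extra freedom is what makes type $\Tom$ hard.

\begin{lemma}\label{lem:cubic}
Suppose that $\chi(3,s)=\chi(4,s)=0$, and put $b=\chi(2,s)$. If $H$ is $3$-regular with $h$ vertices and $\mathrm{pm}(H)$ perfect matchings, then
\[ \gamma_{2h}(H)=\mathrm{pm}(H)\cdot(-2b^4)^{h/2}. \]
\end{lemma}
\begin{proof}
Split $Z_{2h}(H^{(t)})$ according to the numbers $m_e\geq1$ of selected edges of each colour $e\in E(H)$, and fix these numbers. Call $e$ \emph{heavy} if $m_e\geq2$, and \emph{light} otherwise. We have
\begin{equation}\label{eq:excess}
\sum_{e\in E(H)}(m_e-1)=2h-\tfrac32h=\tfrac12h.
\end{equation}
The two ends of the one edge of a light colour are chosen independently. Therefore the contribution of $(m_e)$ is a product $\prod_CR_C(t)$ over the components $C$ of the spanning subgraph of $H$ formed by the heavy edges. Here $R_C(t)$ sums the weight of the copies of the vertices in $C$, over all choices of the edges with heavy colours in $C$ and of the light ends at $C$. By Fact~\ref{fact:poly}, $R_C(t)$ is divisible by~$t^{|C|}$.

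If some $C$ is a single vertex, then $R_C(t)=P_3(t)=O(t^2)$ by~\eqref{eq:P}. The product is then $O(t^{h+1})$ and does not affect $\gamma_{2h}(H)$. Otherwise the heavy edges cover $V(H)$. By~\eqref{eq:excess}, they form a perfect matching, and each has $m_e=2$. Conversely, every perfect matching arises from exactly one $(m_e)$. It remains to show that $R_C(t)=-2b^4t^2+O(t^3)$ for a matching edge $C=\{u,v\}$.

We have to choose two distinct edges of colour $uv$, two light ends at $u$, and two light ends at $v$. First sum over all ordered pairs of edges of colour $uv$, where a repeated edge counts twice in the degrees. There are then four independent choices at $u$ and four at $v$, so the sum is $P_4(t)^2$. The pairs with a repeated edge contribute $Q(t)^2$, where $Q(t)$ is the part of $P_4(t)$ with $x_1=x_2$. Grouping these tuples by their equal entries gives
\[ Q(t)=t\,s(4)+t(t-1)\bigl(s(2)^2+2s(3)s(1)\bigr)+t(t-1)(t-2)\,s(2)s(1)^2. \]
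With $a=s(1)$, equation~\eqref{eq:cumulant} yields $s(2)=a^2+b$, $s(3)=a^3+3ab$ and $s(4)=a^4+6a^2b+3b^2$. Hence
\[ [t^1]\,Q(t)=s(4)-s(2)^2-2s(3)s(1)+2s(2)s(1)^2=2b^2. \]
Also $P_4(t)=O(t^2)$ by~\eqref{eq:P}. Thus $R_C(t)=\frac12\bigl(P_4(t)^2-Q(t)^2\bigr)=-2b^4t^2+O(t^3)$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:uncol}]
The upper bounds are Lemmas~\ref{lem:lin} and~\ref{lem:member}. For type $\Tinf$, use the reduction from Main Theorem~\ref{thm:col} and evaluate $Z_k$ by~\eqref{eq:ie}.

For type $\Tom$, choose $s$ with $\chi(2,s)\neq0$, and let $(H,G)$ be an instance as in Theorem~\ref{thm:known}. Being regular and bipartite, $H$ has a perfect matching, so $\gamma_{2h}(H)\neq0$ by Lemma~\ref{lem:cubic}. By Lemma~\ref{lem:blowup} and~\eqref{eq:ie}, we can compute $N(H,G)$ from $(4h+1)2^{3h/2}$ instances of $\pUn(\cS)$. Each has parameter $2h$ and at most $(4h+1)n$ vertices. Both conclusions of Theorem~\ref{thm:known} again carry over.
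\end{proof}

\section{Extension to Signatures with $s(0)=0$}\label{sec:zero}
The following supplement, also due to~\cite{AGRS25} apart from the additional ETH bound, needs only small changes to the proofs.

\begin{corollary}
Both main theorems remain true if $\cS$ may contain functions with $s(0)=0$, provided that the type is determined by the other members of $\cS$.
\end{corollary}
\begin{proof}
The lower bounds use a single signature with $s(0)\neq0$, so they are unaffected. For the upper bounds, let $U=\{v:s_v(0)=0\}$. If $|U|>2k$, then the holant is $0$. So assume $|U|\leq2k$, and normalise the signatures outside $U$. In Lemma~\ref{lem:member}, let the shape also record which positions are sent to which vertices of $U$.

For the coloured algorithms, split~\eqref{eq:maps} according to $J=\varphi^{-1}(U)$ and $\varphi|_J$. The number of choices depends only on $k$, and each choice fixes the factor contributed by $U$. Expand the positions outside $J$ as in Lemma~\ref{lem:omega}, with the entries of $\mathbf a$ and $D$ on $U$ set to $0$. Each $j\in J$ becomes a singleton block that carries the unit vector at $\varphi(j)$ in place of $\mathbf a$. This settles type $\Tom$. For type $\Tlin$ we have $D=0$, so every contributing component is a single edge and is evaluated in linear time.

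For the uncoloured problem of type $\Tlin$, sort the edges $e$ into $O(k^2)$ classes by $e\cap U$, and fix how many edges are selected from each class. This again fixes the factor contributed by $U$. The rest is a product over the classes, each factor being a coefficient of $\prod_e\bigl(1+z\prod_{v\in e\setminus U}s_v(1)\bigr)$, as in Lemma~\ref{lem:lin}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AV14} A.~Abboud and V.~Vassilevska Williams. Popular conjectures imply strong lower bounds for dynamic problems. In \emph{FOCS}, 2014.
\bibitem{AGR25} P.~Aivasiliotis, A.~G\"obel and M.~Roth. Symmetric parameterised holants on hypergraphs: towards a classification for parameterised VCSPs. arXiv:2508.19794, 2025.
\bibitem{AGRS25} P.~Aivasiliotis, A.~G\"obel, M.~Roth and J.~Schmitt. Parameterised holant problems. In \emph{ICALP}, 2025. arXiv:2409.13579.
\bibitem{CLX09} J.-Y.~Cai, P.~Lu and M.~Xia. Holant problems and counting CSP. In \emph{STOC}, 2009.
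\bibitem{Cur15} R.~Curticapean. \emph{The simple, little and slow things count: on parameterized counting complexity}. PhD thesis, Saarland University, 2015.
\bibitem{Cur24} R.~Curticapean. Count on CFI graphs for \#P-hardness. In \emph{SODA}, 2024.
\bibitem{CDM17} R.~Curticapean, H.~Dell and D.~Marx. Homomorphisms are a good basis for counting small subgraphs. In \emph{STOC}, 2017.
\bibitem{CM14} R.~Curticapean and D.~Marx. Complexity of counting subgraphs: only the boundedness of the vertex-cover number counts. In \emph{FOCS}, 2014. Full version: arXiv:1407.2929.
\bibitem{DJ04} V.~Dalmau and P.~Jonsson. The complexity of counting homomorphisms seen from the other side. \emph{Theoret. Comput. Sci.}, 329:315--323, 2004.
\bibitem{GM09} M.~Grohe and D.~Marx. On tree width, bramble size, and expansion. \emph{J. Combin. Theory Ser. B}, 99:218--228, 2009.
\bibitem{IP01} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. System Sci.}, 62:367--375, 2001.
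\bibitem{Iss18} L.~Isserlis. On a formula for the product-moment coefficient of any order of a normal frequency distribution in any number of variables. \emph{Biometrika}, 12:134--139, 1918.
\bibitem{Lov12} L.~Lov\'asz. \emph{Large Networks and Graph Limits}. American Mathematical Society, 2012.
\bibitem{Mag78} J.~R.~Magnus. The moments of products of quadratic forms in normal variables. \emph{Statist. Neerlandica}, 32:201--210, 1978.
\bibitem{Mar10} D.~Marx. Can you beat treewidth? \emph{Theory Comput.}, 6:85--112, 2010.
\bibitem{PRSSVW23} N.~Peyerimhoff, M.~Roth, J.~Schmitt, J.~Stix, A.~Vdovina and P.~Wellnitz. Parameterized counting and Cayley graph expanders. \emph{SIAM J. Discrete Math.}, 37, 2023.
\bibitem{Spe83} T.~P.~Speed. Cumulants and partition lattices. \emph{Austral. J. Statist.}, 25:378--388, 1983.
\bibitem{Sta99} R.~P.~Stanley. \emph{Enumerative Combinatorics}, volume~2. Cambridge University Press, 1999.
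\bibitem{Val08} L.~G.~Valiant. Holographic algorithms. \emph{SIAM J. Comput.}, 37:1565--1594, 2008.
\end{thebibliography}

\end{document}
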